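# Calibration-free quantum gates on many interacting excitons with a single weak laser field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a register of $N$ interacting excitons in semiconductor quantum dots admits universal all-optical gates of error $\epsilon$, in a time polynomial in $N$ and $1/\epsilon$. One weak field drives all transitions, and the interactions are fixed and always on. The $N2^{N-1}$ optical lines need not be resolved, commensurable, or individually known, provided that different excitons absorb in known, separated bands. The key step is a sequence of chirped pulses whose many-body Stark phases cancel for all line positions and dipole strengths at once.

---

The Coulomb interaction makes the absorption frequency of an exciton in a quantum dot (QD) depend on which other excitons are present. Troiani, Hohenester, and Molinari used this effect to obtain universal gates on two excitonic qubits by driving one line at a time [1]. They judged scaling beyond three or four qubits to be difficult, because the spectrum becomes crowded and the frequencies must be made commensurable. Indeed, with $N$ excitons an unconditional rotation in their scheme requires up to $2^{N-1}$ colors. Later work introduced coupled dots [2] and shaped pulses [3], and demonstrated a two-exciton gate [4] and inversion by chirped pulses [5].

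Quantum control theory offers partial remedies. Always-on couplings can be refocused efficiently if the qubits can be flipped individually and instantaneously [6]. Finite pulse widths and off-resonant phases can be corrected to leading order [7,8]. The high-order sequences of Kim and Marvian, which treat general Hamiltonians, retain an error set by the pulse width, and their time reversal uses exponentially many pulses [9]. Werner proved polynomial-time universality for an Ising model with one global real field, but with $O(N^2)$ physical qubits and engineered couplings that grow with the circuit length and with $1/\epsilon$ [10]. When frequencies and dipoles are uncertain, uncoupled spins can be rotated arbitrarily [11]. For a multilevel system with such uncertainties, Liang, Boscain, and Sigalotti obtained population transfer on an isolated line, up to an uncontrolled phase [12].

Here we show that complete gates, including all phases, can be performed to any accuracy in polynomial time on a fixed, uncalibrated register with no auxiliary qubits. The field may be much weaker than the biexcitonic shifts, and the bands may be much wider than the gaps between them. To our knowledge no earlier scheme achieves this. We first solve the dynamics of a single transition, then include all other transitions, and finally assemble the gates.

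Our model has $N$ exciton modes with occupations $n_j\in\{0,1\}$. We write $Z_j=2n_j-1$, let $X_j$ flip $n_j$, set $\hbar=1$, and work in a frame rotating at a fixed optical frequency. The Hamiltonian $H_0$ is any polynomial of degree at most $K$ in the $Z_j$, without constant term. The coefficient of $Z_jZ_k$ is $J_{jk}$. Biexcitonic shifts $\Delta_{jk}$ correspond to $K=2$ and $J_{jk}=-\Delta_{jk}/4$, while larger $K$ allows for higher Coulomb correlations.

A *transition* $e$ of exciton $j$ is a pair of states that differ only in $n_j$. It has a frequency $\omega_e$, a dipole element $m_e$, a raising operator $\sigma_e^+$, and $Z_e=[\sigma_e^+,\sigma_e^-]$. In the dipole and rotating-wave approximations,

$$H(t)=H_0+u(t)P^\dagger+u^*(t)P,\qquad P^\dagger=\sum_e m_e\sigma_e^+ .\tag{1}$$

Both $\omega_e$ and $m_e$ may depend on the occupations of all other modes. We assume that, for some energy $g$ and some number $\Gamma\ge\max(N,2)$:

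(i) We are given closed intervals (*bands*) in $[-\Gamma g,\Gamma g]$, at least $2g$ apart, each assigned to one exciton. Every line of an exciton lies in one of its bands.

(ii) The dipole elements are real, with $1/\Gamma\le m_e\le1$.

The dot of Ref. [1] has two bands of width $\Delta\approx8$ meV. A chain of dots with fixed dipolar couplings, in a sufficiently steep fixed energy gradient, satisfies (i) with $\Gamma=O(N)$.

Our result is the following. *Let $\gamma>0$ and $0<\epsilon<1/2$. Consider any single-qubit gate, or a controlled-NOT (C-NOT) between excitons with $|J_{jk}|\ge g/\Gamma$. There is a field with $|u(t)|\le g/\Gamma$ and duration*

$$T\le C\,\Gamma^{c}\,\epsilon^{-4-\gamma}/g\tag{2}$$

*whose propagator on the whole register is within $\epsilon$ of that gate in operator norm, up to a global phase. The constants $C,c$ depend only on $K$ and $\gamma$. The same field works for every register obeying (i) and (ii) with the given bands and, for the C-NOT, the given sign of $J_{jk}$.*

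To define the pulses, set $g=1$, take a small number $\xi$, and put

$$\eta=\xi^2,\qquad \lambda=\Gamma^2\ln(1/\eta),\qquad \alpha=\eta^2/\lambda,\qquad t_0=\xi/\alpha .$$

We write $A\lesssim A'$, or $A=\tilde O(A')$, if $\|A\|$ is at most $A'$ times a fixed polynomial in $\lambda$. Powers of $N$, $\Gamma$, and $\ln(1/\xi)$ are thus absorbed, but the dimension $2^N$ is not. All estimates are uniform over the allowed registers. The *size* of a function will mean its supremum norm plus its total variation.

For the power spectrum we take the difference of two semicircles,

$$\varrho(\nu)=\big[(\Gamma+3)^2-\nu^2\big]_+^{1/2}-\big[(\Gamma+2)^2-\nu^2\big]_+^{1/2}.\tag{3}$$

The size of $\sqrt\varrho$ is $\tilde O(1)$. For $|\nu|\le\Gamma+1$ we have $\varrho\ge1$, and the first two derivatives of $\sqrt\varrho$ are $\tilde O(1)$. We cut $[-\Gamma-3,\Gamma+3]$ at the midpoints of the gaps, so that each band $b$ lies in a window $I_b$ with a margin of at least 1. Since $\mathrm{PV}\!\int_{-R}^R\sqrt{R^2-\nu^2}\,d\nu/(\omega-\nu)=\pi\omega$ for every $R>|\omega|$, the functions

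$$s_b(\omega)=\lambda\,\mathrm{PV}\!\int_{I_b}\frac{\varrho(\nu)\,d\nu}{\omega-\nu}\qquad\text{obey}\qquad\sum_b s_b(\omega)=0\quad(|\omega|\le\Gamma).\tag{4}$$

A *sweep* of band $b$ is the field $v(t)=a(t)e^{-i\varphi(t)}$, with $\varphi(0)=0$, whose frequency $\nu=\dot\varphi$ rises through $I_b$ at the constant rate $\alpha$. Its amplitude is $a=\eta\sqrt{w\varrho(\nu)}$ inside the window and zero outside, with $w=1$ or $w=1/2$. A *doublet* is a sweep superposed on a delayed copy, $v(t)+e^{i\theta}v(t-t_0)$. We label its components by $\mu=1,2$; their frequencies differ by $\xi$. Either pulse lasts a time $t_f\lesssim\eta^{-2}$ and respects the amplitude bound once $\xi$ is below a fixed inverse power of $\Gamma$.

We shall use two standard tools (cf. Refs. [12,13]). First, let $\mathcal U_1,\mathcal U_2$ be generated by $H_1,H_2$. Integrating $d(\mathcal U_2^\dagger\mathcal U_1)/dt$ by parts gives

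$$\|\mathcal U_1-\mathcal U_2\|\le\sup_t\Big\|\int_0^t(H_1-H_2)\Big\|\,\Big(1+\int\|H_1\|+\int\|H_2\|\Big).\tag{5}$$

Second, consider a generator $V+V'$, where $V'$ is a sum of terms $fe^{i\vartheta}\sigma_e^++\text{H.c.}$ with $f$ real and $\dot\vartheta=\delta$. Let $B$ be the same sum with $f$ replaced by $f/(i\delta)$. Multiplying the state by $e^{iB}$ turns the generator into $e^{iB}(V+V')e^{-iB}-\int_0^1e^{isB}\dot Be^{-isB}ds$. By Taylor's formula this equals

$$V+i[B,V+\tfrac12V']+O\big(\|\dot B-V'\|+\|B\|^2(\|V\|+\|V'\|)\big).\tag{6}$$

Keeping only the first two terms will be called *eliminating* $V'$. The error is at most the time integral of the remainder, plus the norms of $B$ at the endpoints and at the switching times of the sweeps. Note that $\dot B-V'$ involves only the derivatives of $f/\delta$. On a single transition, a term $(f,\vartheta)$ of $V'$ and a term $(f',\vartheta')$ of $V$ contribute $2(ff'/\delta)\cos(\vartheta-\vartheta')Z_e$ to $i[B,V]$.

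We begin with one transition of the driven band, taken in isolation, and drop the index $e$. In the interaction picture sweep $\mu$ contributes $ma_\mu e^{i\vartheta_\mu}\sigma^++\text{H.c.}$, with detuning $\dot\vartheta_\mu=\delta_\mu=\omega-\nu_\mu$. Let $W$ be the propagator and $\kappa_\mu=m^2a_\mu^2/\delta_\mu$. On a time interval where all $|\delta_\mu|\ge d$, eliminating the entire field gives

$$W=\exp\Big(-iZ\int\sum_\mu\kappa_\mu\,dt\Big)+\tilde O(\eta/d).\tag{7}$$

Indeed, $a_\mu/\delta_\mu$ has size $\tilde O(\eta/d)$, and $\int\eta^3\delta_\mu^{-2}dt\lesssim\eta/d$. The cross term of a doublet oscillates at frequency $\xi$, so its integral is $\tilde O(\eta^2/\xi d)$, which is smaller still.

A single sweep inverts the transition:

$$W(t_f,0)=F+\tilde O(\eta),\qquad F\ \text{antidiagonal},\quad\det F=1.\tag{8}$$

To see this, first freeze the amplitude at the value $\bar a$ it has at the resonance time $t_r$. For a sweep extended over all times, the Landau-Zener formula [14] gives diagonal elements of modulus $\exp(-\pi m^2\bar a^2/\alpha)\le\eta$. By Eq. (7) the parts outside the window are diagonal up to $\tilde O(\eta)$. This proves Eq. (8) for the frozen amplitude.

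Whenever Eq. (8) holds, Eq. (7) shows that $W(t,0)$ is diagonal before $t_r$ and antidiagonal after it, and conversely for $W(t_f,t)$. The error is $\tilde O(\min\{1,\eta/|\delta|\})$, whose time integral is $\tilde O(1/\eta)$. Now add a term $\kappa(t)Z$ with $|\kappa|\le\kappa_0$ to the generator. In the interaction picture of $W$ one finds, up to $\tilde O(\kappa_0/\eta)$, the changes

$$W(t,0)\to W(t,0)\,e^{-iZ\int_0^t\kappa\,\mathrm{sgn}\,\delta},\qquad W(t_f,t)\to e^{iZ\int_t^{t_f}\kappa\,\mathrm{sgn}\,\delta}\,W(t_f,t).\tag{9}$$

To restore the true amplitude, we eliminate the part of the field proportional to $a-\bar a$. Since $\sqrt\varrho$ is smooth near $\omega$, the quotient $(a-\bar a)/\delta$ has size $\tilde O(\eta)$, and the elimination costs $\tilde O(\eta)$. It leaves $\kappa=m^2(a^2-\bar a^2)/\delta=\tilde O(\eta^2)$. By Eq. (9) this only changes the phases in $F$. Hence Eqs. (8) and (9) hold for the true sweep.

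For a doublet we split the evolution at $t_m=t_r+t_0/2$, midway between the two resonances. Before $t_m$ we have $\delta_2\ge\xi/2$, so eliminating sweep 2 costs $\tilde O(\eta/\xi)=\tilde O(\xi)$. It adds to sweep 1 the term

$$\big[\kappa_2+2m^2a_1a_2\,\delta_2^{-1}\cos(\vartheta_1-\vartheta_2)\big]Z .$$

Equation (9) applies with $\kappa_0\lesssim\eta^2/\xi$, and the oscillating part contributes a phase $\tilde O(\eta^2/\xi^2)$. After $t_m$ we eliminate sweep 1 in the same way. Time translation shows that sweep 2 alone would produce $e^{i(\omega t_0+\theta)Z}F$. We use Eq. (7) to remove the missing end of each sweep and obtain, up to $\tilde O(\xi)$,

$$W(t_m,0)=e^{iZ\int_{t_m}^{t_f}\kappa_1}\;F\;e^{-iZ\int_0^{t_m}\kappa_2\,\mathrm{sgn}\,\delta_1},$$

$$W(t_f,t_m)=e^{iZ\int_{t_m}^{t_f}\kappa_1\,\mathrm{sgn}\,\delta_2}\;e^{i(\omega t_0+\theta)Z}F\;e^{iZ\int_0^{t_m}\kappa_2}.$$

Since $FZ=-ZF$ and $F^2=-1$, the unknown matrix $F$ drops out of the product. The four integrals combine into

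$$\int_0^{t_m}(1+\mathrm{sgn}\,\delta_1)\kappa_2+\int_{t_m}^{t_f}(1-\mathrm{sgn}\,\delta_2)\kappa_1=2wm^2\lambda\int_{I_b,\ |\omega-\nu|>\xi}\frac{\varrho(\nu)\,d\nu}{\omega-\nu}.$$

The excluded interval contributes $\tilde O(\xi)$ to the principal value. A doublet therefore gives

$$W(t_f,0)=-\exp\big\{iZ\,[\omega t_0+\theta-2wm^2s_b(\omega)]\big\}+\tilde O(\xi).\tag{10}$$

Thus a line inside the window is left unexcited, and its Stark phase has the same form as that of a line outside.

We now return to the full Hamiltonian (1), in the interaction picture of $H_0$. Let $V$ contain the transitions of the driven band $b$, and $V'$ all others. The transitions in $V$ belong to one exciton and are therefore disjoint. Hence $V$ generates a block-diagonal propagator $W(t)$, made of the $2\times2$ matrices just studied and the identity on the remaining states.

We approximate $W(t)$ by a permutation matrix with phases, $M(t)$. In each block, Eq. (7) is applied forward from $t=0$ while $\delta_1\ge2\xi$, and backward from the leading term of Eq. (8) or (10) while $\delta_1\le-2\xi$. During the intervening time $4\xi/\alpha$ we set $M=1$. The entries of $M$ then have size $\tilde O(1)$, and in every block

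$$\eta^2\int\|W-M\|\,dt\lesssim\xi.\tag{11}$$

All detunings in $V'$ are at least 1, and each state takes part in only $N$ transitions. Eliminating $V'$ therefore costs $\tilde O(\eta)$ and leaves $Q=i[B,V+V'/2]$. A matrix element of $Q$ is a sum over $\tilde O(1)$ two-step processes. Each is a function of size $\tilde O(\eta^2)$ times $e^{i(Et\pm\varphi_\mu\pm\varphi_{\mu'})}$, where $E$ is the energy difference of the two states. Processes that use the same transition and the same sweep twice give the Stark shift

$$D(t)=\sum_\mu\sum_{e\notin b}\frac{m_e^2a_\mu^2}{\omega_e-\nu_\mu}\,Z_e .$$

The others are of three kinds:

(a) The same transition is used with different sweeps. The phase advances at rate $\xi$.

(b) One exciton is created and another is destroyed. Then $E$ is a difference of lines of different excitons, so $|E|\ge2$. The phase advances at a constant rate of magnitude at least $2-\xi$.

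(c) Two excitons are created, or two are destroyed. This may be a two-photon resonance, but the phase has second derivative $\pm2\alpha$.

Over any interval, the integrals of these exponentials are $O(1/\xi)$, $O(1)$, and, by the Fresnel integral, $O(\alpha^{-1/2})$. All three are $\tilde O(1/\eta)$. Integration by parts then bounds every entry of $\int_0^tM^\dagger(Q-D)M$ by $\tilde O(\eta)$. With Eq. (11), every entry of $\int_0^t(W^\dagger QW-M^\dagger DM)$ is $\tilde O(\xi)$.

This last matrix connects only states that differ in at most three occupations. It has at most $(N+1)^3$ nonzero entries in each row and column, so its operator norm is also $\tilde O(\xi)$. Since $\int(\|Q\|+\|D\|)\lesssim1$, Eq. (5) gives the full propagator of a sweep or doublet as

$$\mathcal U=e^{-iH_0t_f}\,W(t_f)\,\exp\Big(-i\int_0^{t_f}M^\dagger DM\,dt\Big)+\tilde O(\xi).\tag{12}$$

No time ordering is needed, because $M^\dagger DM$ is diagonal.

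To collect the phases, define

$$S_j=\sum_{b\ \text{of}\ j}\ \sum_{\text{all}\ e}m_e^2\,s_b(\omega_e)\,Z_e .$$

These operators are the obstacle to ordinary refocusing. They do not shrink as the field is made weaker and slower, and in general they contain products of up to $N$ of the $Z_k$. However, Eq. (4) gives, for all $\omega_e$ and $m_e$,

$$\sum_jS_j=0.\tag{13}$$

Apply doublets to all bands of exciton $j$ in succession, for a total time $\tau_j'$. Here $M$ is diagonal, so $M^\dagger DM=D$. Moreover, $\sum_{e\ \text{of}\ j}\omega_eZ_e=H_0-X_jH_0X_j$. Equations (10) and (12) give, up to $\tilde O(\xi)$,

$$G_j(w,\theta)=-\exp\big\{-i\big[\tau_j'H_0-t_0(H_0-X_jH_0X_j)-\theta Z_j+2wS_j\big]\big\}.\tag{14}$$

Alternatively, apply single sweeps with $w=1$ to these bands, for a total time $\tau_j$. Each transition of $j$ is inverted exactly once. Up to $\tilde O(\xi)$, the result is a unitary $U_j$ that is antidiagonal on every transition of $j$. On such a block, conjugation by $M$ preserves the trace, and the $Z_e$ belonging to $j$ are traceless. By Eq. (12) the block therefore has determinant $e^{-i\,\mathrm{tr}\,\Theta_j}$, where $\Theta_j=\tau_jH_0+S_j$. Multiplying $2\times2$ matrices now gives, for every diagonal $\Lambda$,

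$$U_j\Lambda U_j=-e^{-i(\Theta_j+X_j\Theta_jX_j)}\,X_j\Lambda X_j.\tag{15}$$

This is a many-body form of the known phase cancellation between two identical adiabatic passages [15].

The decisive step is to arrange these pulses so that Eq. (13) applies in every frame of a refocusing sequence [16]. For a bit string $z$, let $O^z$ be the operator $O$ conjugated by all $X_j$ with $z_j=1$. Take a binary linear code $\mathcal C$ of length $N$ in which any $K+2$ or fewer coordinates are uniformly distributed. Such a code exists with at most $(2N)^{K+2}$ words [17]. On every coset of $\mathcal C$, a product of between 1 and $K+2$ distinct $Z_j$ averages to zero.

Join the origin to each basis vector of $\mathcal C$ by a shortest path of single-bit flips. Let $\mathcal Z$ be the union of the translates of these paths by all codewords. Then $\mathcal Z$ is connected under single-bit flips, is a union of cosets, and has at most $(N^2+1)|\mathcal C|\lesssim1$ elements. Choose a spanning tree of $\mathcal Z$ rooted at the origin.

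To each vertex $z$ we attach a pulse sequence, defined recursively. It starts with one operation $G_j(w,\theta)$ for every $j$, with $w$ taken from Table I. We set $\theta=\theta_j$ at the root and $\theta=0$ elsewhere. A dark interval follows. Then, for each child of $z$, reached by flipping bit $j$, we apply $U_j$, the sequence of that child, and $U_j$ again.

TABLE I. Choice of $w$ at a vertex $z$, and the Stark phases assigned to that vertex.

| Tree edge in direction $j$ at $z$ | $w$ | From Eq. (15) | From Eq. (14) | Total |
|---|---|---|---|---|
| present | $1/2$ | $S_j$ | $S_j$ | $2S_j$ |
| absent | $1$ | $0$ | $2S_j$ | $2S_j$ |

By Eq. (15) and induction from the leaves, the sequence of the root equals $\pm\exp[-i\sum_z(\Phi_z)^z]$. Here $\Phi_z$ contains the exponents of the doublets and of the dark interval at $z$, plus $\Theta_j$ for each tree edge in direction $j$ that touches $z$. By Table I its Stark part is $2\sum_jS_j=0$.

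Let $t_z=\tilde O(1)$ be real numbers of either sign. We choose the dark intervals so that the total time assigned to $z$ is $\tau_*+t_z$, with a common $\tau_*\lesssim\xi^{-4}$ large enough to make all intervals positive. Apart from $t_zH_0$ and the angles at the root, every $\Phi_z$ is then the same operator,

$$\tau_*H_0-t_0\sum_j(H_0-X_jH_0X_j).$$

This operator has degree at most $K$ and no constant term, so its conjugates sum to zero over $\mathcal Z$. Adding the errors of the $\tilde O(1)$ pulses, we obtain

$$\mathcal U=\pm\exp\Big(-i\sum_zt_zH_0^z+i\sum_j\theta_jZ_j\Big)+\tilde O(\xi)\tag{16}$$

in a time $\tilde O(\xi^{-4})$.

Three choices in Eq. (16) will be needed. With all $t_z=0$ we get arbitrary $Z_j$ rotations. With $t_z=t$ at the root and zero elsewhere we get $e^{-itH_0}$, for either sign of $t$. With $t_z=(-1)^{z_j+z_k}t/|\mathcal C|$ on $\mathcal C$ and zero elsewhere we get $e^{-itJ_{jk}Z_jZ_k}$, since all other terms of $H_0$ average to zero.

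We next construct transverse rotations. Let $P_j$ be the part of $P$ that belongs to exciton $j$, and put

$$h=-iH_0,\qquad y=-\frac i\Gamma(P_j+P_j^\dagger),\qquad y'=-\frac i\Gamma\sum_{k\ne j}(P_k+P_k^\dagger).$$

All three are $\tilde O(1)$, since assumption (i) implies $\|H_0\|\le N\Gamma$. A constant field $u=\pm1/\Gamma$, with or without $Z_j$ gates on both sides, realizes $e^{t(h\pm y\pm y')}$ for $t>0$ and all four choices of sign. Equation (16) supplies $e^{\pm th}$.

For every order $p$, some fixed product of these factors, with times proportional to $s>0$, equals $e^{-sy}+\tilde O(s^{p+1})$. For $p=2$ a symmetric Trotter product suffices. For general $p$ we use a classical argument from control theory [18]. Treat $h,y,y'$ as free symbols and discard words longer than $p$, so that exponentials of Lie polynomials form a connected Lie group. Products of the available factors form a semigroup $\Sigma$ in this group. By the Trotter formula its closure contains $e^{th}$, $e^{ty}$, and $e^{ty'}$ for all real $t$, so $\Sigma$ is dense.

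By Krener's theorem [18], the forward flows of elements that generate the Lie algebra reach a set with nonempty interior. For any group element $x$, the open set $x(\mathrm{int}\,\Sigma)^{-1}$ therefore meets $\Sigma$, which implies $x\in\Sigma$. Taking $x=e^{-y}$ and rescaling all symbols by $s$ gives the required product. Its coefficients depend only on $p$.

We repeat this product $r=\lceil\xi^{-1/(p+1)}\rceil$ times with $s=\Gamma/r$. The result is $e^{i(P_j+P_j^\dagger)}$, with

$$\text{error}\lesssim r^{-p}+r\xi\lesssim\xi^{p/(p+1)},\qquad\text{duration}\lesssim\xi^{-4-1/(p+1)}.\tag{17}$$

On each transition of $j$ this operation is the rotation $e^{im_eX_j}$.

The remaining dependence on $m_e$ and $J_{jk}$ is removed by composite rotations, for which we use two published results [19]. Let $\sigma,\sigma'$ be anticommuting Pauli operators and let $L$ be odd. Let $A$ be an odd real polynomial of degree at most $L$, and $A'$ an even one of degree at most $L-1$, with $A(x)^2+(1-x^2)A'(x)^2\le1$ on $[-1,1]$. Then there are angles $\phi_l$ such that, for all $\beta\in[0,\pi]$,

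$$e^{i\phi_0\sigma'}\prod_{l=1}^Le^{i\beta\sigma}e^{i\phi_l\sigma'}=A(\cos\beta)+i\sin\beta\,A'(\cos\beta)\,\sigma+(\text{terms in }\sigma',\ \sigma\sigma').\tag{18}$$

Furthermore, there is an odd real polynomial $q$ of degree $L=O(\Gamma^2\ln\xi^{-1})$ with $|q|\le1$ on $[-1,1]$ and $q\ge1-\xi^2$ on $[1/(2\Gamma^2),1]$.

We choose $A(\cos\beta)=q(\cos\beta)/\sqrt2$ and $\sin\beta\,A'(\cos\beta)=q(\sin\beta)/\sqrt2$, which meet the conditions above. For $\Gamma^{-2}\le\beta\le1$ both are within $\xi^2$ of $1/\sqrt2$. Unitarity then makes the other two terms $O(\xi)$, so Eq. (18) equals $e^{i\pi\sigma/4}+O(\xi)$ throughout this range.

With $\sigma=X_j$, $\sigma'=Z_j$, and $\beta=m_e$ in each block, we obtain $e^{i\pi X_j/4}$. Two such gates and three $Z_j$ rotations give any single-qubit gate. Next take $\sigma=Z_jZ_k$ and $\sigma'=X_j$. Equation (16) with $t=-\mathrm{sgn}(J_{jk})/\Gamma$ provides $\beta=|J_{jk}|/\Gamma$. This lies in $[\Gamma^{-2},1/2]$, because $J_{jk}$ is an average of numbers $\pm\omega_e/2$. We obtain $e^{i\pi Z_jZ_k/4}$, which is a C-NOT up to single-qubit gates.

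Each gate uses $O(L^2)\lesssim1$ of the earlier operations, so the bounds (17) persist. Choose $\xi=(\epsilon/C'\Gamma^{c'})^{1+2/p}$ with sufficiently large constants $C',c'$. The error is then below $\epsilon$, and the exponent of $1/\epsilon$ in the duration tends to 4 as $p\to\infty$. This proves Eq. (2). If the pairs with $|J_{jk}|\ge g/\Gamma$ form a connected graph, swaps extend the C-NOT to all pairs, and every quantum circuit can be run with polynomial overhead.

We turn finally to the physical scope of this result. The pulses are linear chirps, their delayed copies, and constant segments, all phase-locked to one carrier. Static line shifts within the bands and static intensity errors within the range (ii) require no correction. Some spectral gap is necessary: two uncoupled excitons with equal dipoles and frequencies $2g$ apart have propagators that differ by at most $gT$, so flipping only one of them takes a time of order $1/g$ or longer.

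Equation (2) concerns the coherent dynamics of Eq. (1). It does not include dephasing, Auger losses, or optically active states outside the $N$ modes. We have not evaluated $C$ and $c$, and we do not claim that the exponent 4 is optimal. For two excitons and the 40 ps dephasing time assumed in Ref. [1], short calibrated pulses [1,3] remain the practical choice. The gain here lies in the scaling with $N$ and $\epsilon$.

In summary, neither spectral crowding within the bands nor incommensurable frequencies prevent efficient all-optical computation with excitons. Off-resonant excitation, two-photon resonances, and many-body Stark shifts can all be suppressed to any accuracy at polynomial cost, using one weak field and no knowledge of the individual lines. The same construction applies to any Ising-coupled spin register described by Eq. (1) and conditions (i) and (ii). Whether the cost can be made polynomial in $N$ and $\ln(1/\epsilon)$ remains open.

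---

[1] F. Troiani, U. Hohenester, and E. Molinari, Phys. Rev. B **62**, R2263 (2000).

[2] E. Biolatti, R. C. Iotti, P. Zanardi, and F. Rossi, Phys. Rev. Lett. **85**, 5647 (2000).

[3] P. Chen, C. Piermarocchi, and L. J. Sham, Phys. Rev. Lett. **87**, 067401 (2001); C. Piermarocchi, P. Chen, Y. S. Dale, and L. J. Sham, Phys. Rev. B **65**, 075307 (2002).

[4] X. Li *et al.*, Science **301**, 809 (2003).

[5] Y. Wu *et al.*, Phys. Rev. Lett. **106**, 067401 (2011); C.-M. Simon *et al.*, *ibid.* **106**, 166801 (2011).

[6] J. A. Jones and E. Knill, J. Magn. Reson. **141**, 322 (1999); D. W. Leung, I. L. Chuang, F. Yamaguchi, and Y. Yamamoto, Phys. Rev. A **61**, 042310 (2000).

[7] C. A. Ryan, C. Negrevergne, M. Laforest, E. Knill, and R. Laflamme, Phys. Rev. A **78**, 012328 (2008).

[8] L. Viola and E. Knill, Phys. Rev. Lett. **90**, 037901 (2003); A. D. Bookatz, M. Roetteler, and P. Wocjan, IEEE Trans. Inf. Theory **62**, 2881 (2016).

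[9] L. Kim and M. Marvian, arXiv:2603.15502.

[10] M. Werner, arXiv:2607.01227, building on F. Cesa and H. Pichler, Phys. Rev. Lett. **131**, 170601 (2023). Werner's field is real and nonnegative, which is more restrictive than the complex envelope in Eq. (1).

[11] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).

[12] R. Liang, U. Boscain, and M. Sigalotti, arXiv:2501.12357. That work also treats two-photon resonances of a chirp by oscillatory-integral bounds.

[13] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

[14] C. Zener, Proc. R. Soc. London A **137**, 696 (1932). For $H=-\alpha tZ/2+fX$, the probability of remaining in a $Z$ eigenstate from $t=-\infty$ to $+\infty$ is $\exp(-2\pi f^2/\alpha)$.

[15] S. Conolly, G. Glover, D. Nishimura, and A. Macovski, Magn. Reson. Med. **18**, 28 (1991); for optical chirps see V. Damon *et al.*, New J. Phys. **13**, 093031 (2011).

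[16] Averaging over the frames of a code is taken from Refs. [6,8]. Compensating off-resonant phases with additional irradiation is familiar in magnetic resonance; see M. A. McCoy and L. Mueller, J. Magn. Reson. **99**, 18 (1992). The new elements here are the doublet formula (10) and its use with the spectrum (3) to cancel the phases of all transitions.

[17] Evaluate all polynomials of degree at most $K+1$ at $N$ distinct points of a field of characteristic 2 with at most $2N$ elements, and keep one fixed bit of each value. Uniformity follows from interpolation. See A. Joffe, Ann. Probab. **2**, 161 (1974); N. Alon, L. Babai, and A. Itai, J. Algorithms **7**, 567 (1986).

[18] V. Jurdjevic and H. J. Sussmann, J. Differ. Equations **12**, 313 (1972); A. J. Krener, SIAM J. Control **12**, 43 (1974).

[19] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838, Theorems 3 and 5 and Lemma 25, following G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016). Composite Ising gates go back to J. A. Jones, Phys. Rev. A **67**, 012317 (2003).
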